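\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\AVR}{\mathrm{AVR}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}

\title[A short proof of the substatic isoperimetric inequality]
{A short proof of the weighted Isoperimetric Inequality for substatic manifolds}
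\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a substatic manifold, the sharp Isoperimetric Inequality of Borghini and
Fogagnolo compares the area of a hypersurface with that of the horizon, in terms
of the weighted volume between them. We derive this inequality and its rigidity
statement from a linear Neumann problem and the Riccati inequality for the mean
curvature. The proof needs neither the existence theory for isoperimetric regions
nor Mean Curvature Flow. It also removes from the hypotheses the bound $n\le7$ and
the outward minimizing exhaustion.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected, metrically complete Riemannian manifold of dimension
$n\ge3$, whose boundary is compact or empty. Let $f$ be a smooth function with
$f=0$ on $\pa M$ and $f>0$ on $M^\circ=M\setminus\pa M$. One calls $(M,g,f)$ a
\emph{substatic triple} when
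\begin{equation}\label{eq:substatic}
f\Ric-\na^2f+(\Delta f)\,g\ \ge\ 0 .
\end{equation}
The boundary is a \emph{horizon} if it is minimal and $\na f$ vanishes nowhere on
it. Inequality \eqref{eq:substatic} is the Null Energy Condition for the static
spacetime $-f^2dt\otimes dt+g$, see \cite{WWZ17}. Examples include manifolds of
nonnegative Ricci curvature, with $f\equiv1$, and the spatial Schwarzschild and
Reissner--Nordstr\"om metrics.

The purpose of this paper is to give a simple proof of the main theorem of Borghini
and Fogagnolo \cite[Theorem~A]{BF23}, in the following stronger form. We write
$|\Omega|_f=\int_\Omega f\,d\mu$. The notions of $f$-complete end, uniform end and
Asymptotic Volume Ratio are those of \cite{BF23}, and are recalled in
Definitions~\ref{def:complete} and~\ref{def:uniform} and in \eqref{eq:AVR}.

\begin{thmx}[Substatic $f$-isoperimetric inequality]\label{thm:main}
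Consider a substatic triple $(M,g,f)$ of any dimension $n\ge3$ such that
$\na f\ne0$ along $\pa M$. Suppose that $M$ has one end, which is $f$-complete and
uniform. Every bounded smooth domain $\Omega$ with $\pa\Omega=\pa M\sqcup\Sigma$
satisfies
\begin{equation}\label{eq:main}
|\Sigma|^{\frac n{n-1}}-|\pa M|^{\frac n{n-1}}\ \ge\
n\left[\AVR(M,g,f)\,|\Sph^{n-1}|\right]^{\frac1{n-1}}|\Omega|_f .
\end{equation}
When $\AVR(M,g,f)>0$, equality occurs exactly when $(M,g)$ is one of the following
warped products, with $f=f(s)$, and $\Sigma$ is a level set of $s$.
\begin{itemize}
\item For $\pa M\neq\emptyset$: the boundary is connected and, for some $\bar s>0$,
\begin{equation}\label{eq:model1}
(M,g)\cong\Big([\bar s,+\infty)\times\pa M,\
\frac{ds\otimes ds}{f(s)^2}+\frac{s^2}{\bar s^2}\,g_{\pa M}\Big).
\end{equation}
\item For $\pa M=\emptyset$: in polar coordinates around some point $x\in\Omega$,
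\begin{equation}\label{eq:model2}
(M,g)\cong\Big([0,+\infty)\times\Sph^{n-1},\
\frac{ds\otimes ds}{f(s)^2}+\frac{s^2}{f(x)^2}\,g_{\Sph^{n-1}}\Big).
\end{equation}
\end{itemize}
\end{thmx}

In \cite{BF23} it is also assumed that $n\le7$, that $\pa M$ is minimal, and that
$M$ is exhausted by nonminimal outward minimizing hypersurfaces. The proof given
there, the only earlier one we know of, follows the scheme of Kleiner \cite{Kle92}
and Fogagnolo--Mazzieri \cite{FM22}. It uses White's theory of weak mean-convex
Mean Curvature Flow \cite{Whi00} to show that the horizon is outermost and area
minimizing. It then constructs constrained isoperimetric regions, proves that they
are $C^{1,1}$ by the regularity theory of obstacle problems, and smooths them in
order to apply a Willmore-type inequality. The equality case relies in addition on
\cite{MR02} and on the rigidity of the substatic Heintze--Karcher inequality
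\cite{BFP23}. Of these ingredients we retain only the Willmore-type inequality, in
a localized form that takes a few lines to prove.

\subsection{An ABP argument on level sets}

Throughout the paper we set
\[
\Theta=\AVR(M,g,f)\,|\Sph^{n-1}|,\qquad \tilde g=g/f^2,\qquad
\kappa=\frac{\HH}{(n-1)f},
\]
where $\HH$ is the $g$-mean curvature of the hypersurface under consideration.
Given $0<a<b$, we solve $\dive(f\na u)=n\lambda f$, with $\lambda$ constant and,
up to a small perturbation, with flux density $a$ entering through $\pa M$ and $b$
leaving through $\Sigma$. In terms of $w=f|\na u|$ and of the unit normal $\nu$ to
the level sets of $u$, the equation reads
\[
f^{-1}\pa_\nu w+(n-1)\,w\kappa=n\lambda .
\]
We look at the minima of $u+s\,\mathrm{d}_{\tilde g}(\cdot,y)$, for $s\in[a,b]$ and
$y$ far away. Varying $s$ gives an integral lower bound for $\pa_\nu w$. Varying
$y$ gives one for $\kappa^{n-1}$ on each level set. The inequality between the
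arithmetic and geometric means combines the two into
\begin{equation}\label{eq:ab}
b\,|\Sigma|-a\,|\pa M|\ \ge\
\big(n|\Omega|_f\big)^{\frac{n-1}n}\big[\Theta\,(b^n-a^n)\big]^{\frac1n},
\end{equation}
and \eqref{eq:main} follows by choosing $a$ and $b$. For the rigidity, we apply
\eqref{eq:main} to the $\tilde g$-parallel sets of an extremal domain. This forces
equality in Jensen's inequality, which produces the warped product on both sides of
$\Sigma$ at once.

The use of a Neumann problem and of its contact set is Cabr\'e's
Alexandrov--Bakelman--Pucci (ABP) proof of the Euclidean isoperimetric inequality
\cite{Cab17}. Brendle \cite{Bre23} carried it over to nonnegative Ricci curvature,
and weighted versions are due to Johne \cite{Joh21} and Fujitani--Sakurai
\cite{FS24}. The latter require nonnegative $0$-weighted Ricci curvature, whereas
\eqref{eq:substatic} amounts to the weaker $1$-weighted condition for $\tilde g$.
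The suggestion to try the ABP method here comes from \cite[Section~1.2]{BF23}, with
the operator $\Delta-(\Delta f)/f$ of Li and Xia \cite{LX19} in place of ours.
Treating the direction of motion apart from the transversal ones is familiar from
optimal transport \cite{Stu06}. Doing so by slicing has a specific advantage in our
setting, since uniformity of the end only gives information on one hypersurface at
a time.

Two of our tools are essentially known, and we reprove them. The Riccati inequality
goes back to Brendle \cite{Bre13}, see also \cite{Wyl17,WY16} and
\cite[Lemma~2.1]{BF23}. Proposition~\ref{pro:willmore} localizes
\cite[Theorem~D]{BF23}, and its proof is the Heintze--Karcher argument \cite{HK78}
by which Wang \cite{Wan23} recovered the inequality of \cite{AFM20}. Parallel sets
of an extremal domain were used to prove rigidity under nonnegative Ricci curvature
in \cite{APPS22}.

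\subsection{Further directions}

Uniformity enters only in Section~\ref{sec:AVR}. In particular, it is not needed
for the inequality $|\Sigma|\ge|\pa M|$, see Remark~\ref{rem:min}. We do not know
whether $\Theta$ can be defined so that \eqref{eq:main} remains true and sharp
without it. Conformally compact ends are not $f$-complete, and are not treated here.

\subsection{Structure of the paper}

Section~\ref{sec:riccati} collects what we need about $\tilde g$-geodesics, and
Section~\ref{sec:AVR} contains the localized Willmore-type inequality. We prove
\eqref{eq:main} in Section~\ref{sec:iso} and characterize equality in
Section~\ref{sec:rigidity}.

\section{Riccati comparison and geodesics of the optical metric}
\label{sec:riccati}

From now on $(M,g,f)$ is as in Theorem~\ref{thm:main}. Unless we say otherwise,
\emph{geodesics, distances and nearest points refer to the optical metric
$\tilde g$}, and geodesics have unit speed. Gradients, norms, normals, curvatures
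and the measures $d\mu$, $d\sigma$ refer to $g$. We write $y\to\infty$ when $y$
leaves every compact subset of $M$.

\subsection{$f$-complete ends}

Let $\ell(\gamma)$ denote the length of a curve in the metric $f^2g$. For a
geodesic, $\ell(\gamma)=\int f^2(\gamma(t))\,dt$.

\begin{definition}[{\cite[Definition~3.1]{BF23}}]\label{def:complete}
The end is \emph{$f$-complete} if every curve $\gamma$ going to infinity has
$\ell(\gamma)=+\infty$, and the distance from a fixed point diverges along it.
\end{definition}

Since $|d\log f|_{\tilde g}=|\na f|$ is bounded near $\pa M$, the boundary is at
infinite distance. Together with the definition, this makes $(M^\circ,\tilde g)$
complete. Moreover, a metric on $M$ that equals $f^2g$ outside a compact set is
complete, so its bounded sets are precompact. Hence
\begin{equation}\label{eq:ell}
\ell(\gamma)\to+\infty\ \text{ as }y\to\infty,\ \text{ uniformly among curves
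$\gamma$ from a fixed compact set to $y$.}
\end{equation}

\subsection{Evolution of the area element}

Let $S\subset M^\circ$ be a hypersurface with unit normal $\nu$, and let
$t\mapsto\Phi(t,x)$ be the geodesic leaving $x\in S$ with velocity $f\nu$. On the
interval around $t=0$ that is free of focal points, let $r(t,x)^{n-1}$ be the
Jacobian of $\Phi(t,\cdot)$ with respect to $g$, and put
$\ell(t,x)=\int_0^tf^2(\Phi(t',x))\,dt'$. The hypersurfaces $S_t=\Phi(t,S)$ move
with normal velocity $f$, so
\begin{equation}\label{eq:volume}
\Phi^*d\mu=f\,r^{n-1}\,dt\,d\sigma .
\end{equation}
We denote by $\hh$ their second fundamental form and by $\mathring\hh$ its
traceless part.

\begin{lemma}[Riccati comparison]\label{lem:riccati}
Along each of these geodesics, with primes denoting derivatives in $\ell$,
\[
r(0)=1,\qquad r'(0)=\kappa(x),\qquad
r''\le-\frac{|\mathring\hh|^2}{(n-1)f^2}\,r\le0 .
\]
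In particular $0<r\le1+\kappa(x)\,\ell$.
\end{lemma}

\begin{proof}
The usual variation formulas give $\pa_tr^{n-1}=f\HH r^{n-1}$, that is
$r'=\kappa r$, and
\[
\pa_t\HH=-\Delta_{S_t}f-f\big(|\hh|^2+\Ric(\nu,\nu)\big)\le\HH\,\pa_\nu f-f|\hh|^2 .
\]
The inequality follows from
$\Delta_{S_t}f=\Delta f-\na^2f(\nu,\nu)-\HH\,\pa_\nu f$ and \eqref{eq:substatic}.
As $\pa_tf=f\pa_\nu f$, we get $\pa_t(\HH/f)\le-|\hh|^2$. Equivalently,
$\kappa'+\kappa^2\le-|\mathring\hh|^2/((n-1)f^2)$, and the left-hand side is
$r''/r$.
\end{proof}

For a closed hypersurface $S$ bounding a domain we use the following standard facts
\cite{IT01,MM03}. The geodesic $\Phi(\cdot,x)$ realizes the distance from $S$
exactly up to two cut times $\tau_-(x)\in[-\infty,0)$ and
$\tau_+(x)\in(0,+\infty]$, which depend continuously on $x$. The map $\Phi$ is a
diffeomorphism from $\{\tau_-(x)<t<\tau_+(x)\}$ onto an open set of full measure,
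each point of which has a unique nearest point on $S$.

\subsection{Geodesics close to the boundary}

Near $\pa M$ set $N=\na f/|\na f|$. A geodesic can escape from the vicinity of the
boundary only if it starts almost in the direction of $N$.

\begin{lemma}\label{lem:escape}
Let $\beta\in(0,1)$ and let $\Omega$ be a neighborhood of $\pa M$. There is an open
neighborhood $W$ of $\pa M$ such that every geodesic $\gamma$ that starts in
$W\setminus\pa M$ and later leaves $\Omega$ satisfies
$\tilde g(\dot\gamma(0),fN)>\beta$.
\end{lemma}

\begin{proof}
Take a collar $\mathcal C\subset\Omega$ of $\pa M$, with coordinate
$f\in[0,\delta]$, so thin that $f|\na N|<(1-\beta)|\na f|$ on it. Write
$\dot\gamma=fe$, with $|e|=1$, and
$\theta=\langle e,N\rangle=\tilde g(\dot\gamma,fN)$. The geodesic equation of
$\tilde g$ reads $\na_{\dot\gamma}e=\langle\na f,e\rangle e-\na f$. Thus, in
$\mathcal C$,
\[
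\dot\theta=|\na f|(\theta^2-1)+f\langle\na_eN,e\rangle<|\na f|(\theta^2-\beta),
\qquad \frac{d}{dt}\log f=|\na f|\,\theta .
\]
Suppose that $\theta(0)\le\beta$. Since $\dot\theta<0$ whenever $\theta=\beta$, we
have $\theta\le\beta$ as long as $\gamma$ stays in $\mathcal C$, and therefore
\[
\frac{d}{dt}\big(\theta+(1-\beta)\log f\big)<|\na f|\,(\theta+1)(\theta-\beta)\le0 .
\]
It follows that $f(\gamma(t))\le f(\gamma(0))\exp\frac2{1-\beta}$ during this time.
So $\gamma$ never leaves $\mathcal C$ if it starts in
$W=\mathcal C\cap\{f<\delta\exp(-\frac2{1-\beta})\}$.
\end{proof}

\section{Asymptotic Volume Ratio and a localized Willmore-type inequality}
\label{sec:AVR}

\subsection{Uniform ends}

We recall the second asymptotic hypothesis.

\begin{definition}[{\cite[Definition~4.1]{BF23}}]\label{def:uniform}
The end is \emph{uniform} if, for any two closed hypersurfaces
$S_1,S_2\subset M^\circ$, one has $\ell(\gamma_1)/\ell(\gamma_2)\to1$ as
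$y\to\infty$, uniformly among the geodesics $\gamma_i$ that minimize the distance
from $S_i$ to $y$.
\end{definition}

Fix as a reference either a point of $M^\circ$ or a strictly mean-convex
hypersurface homologous to $\pa M$. Let $K$ be a compact set whose interior contains
$\pa M$, the reference and the region it encloses. Let $\rho$ be the distance from
the reference. For $y\notin K$ off the cut locus, the \emph{reparametrized distance}
is $\eta(y)=\eta_0+\ell(\gamma)$, where $\gamma$ is the minimizing geodesic from the
reference to $y$. Here $\eta_0=0$ for a point and $\eta_0=1/\kappa(\gamma(0))$ for a
hypersurface. The Asymptotic Volume Ratio \cite[Definition~4.4]{BF23} is given by
\begin{equation}\label{eq:AVR}
\Theta=\AVR(M,g,f)\,|\Sph^{n-1}|
=\lim_{t\to+\infty}\int_{\{\rho=t\}\setminus K}\frac{d\sigma}{\eta^{n-1}},
\end{equation}
the cut locus being omitted. We work with the averaged measures
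\[
d\mm_T=\frac1T\,\mathbf 1_{\{\rho\le T\}\setminus K}\,\frac{d\mu}{f\eta^{n-1}} .
\]
Since $|\na\rho|=1/f$, the coarea formula shows that, as $T\to+\infty$,
\begin{equation}\label{eq:mass}
\mm_T(M)\to\Theta,\qquad\text{while}\qquad
\mm_T(K')\to0\ \text{ for every compact }K'\subset M .
\end{equation}
In particular we are free to enlarge $K$. Now let $S\subset M^\circ$ be any closed
hypersurface. By \eqref{eq:ell} and Definition~\ref{def:uniform}, where a reference
point is replaced by a small geodesic sphere around it,
\begin{equation}\label{eq:uniform}
\eta(y)\to+\infty\quad\text{and}\quad\ell(\gamma)/\eta(y)\to1
\qquad\text{as }y\to\infty,
\end{equation}
uniformly among minimizing geodesics $\gamma$ from $S$ to $y$.

\begin{remark}\label{rem:AVR}
As shown in \cite{BF23}, the number $\Theta$ is well defined. Indeed, by the
concavity in Lemma~\ref{lem:riccati}, the area element divided by $\eta^{n-1}$ does
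not increase along minimizing geodesics from the reference, so the limit
\eqref{eq:AVR} exists and is finite. For two references, $\rho_1-\rho_2$ is bounded
and $\eta_1/\eta_2\to1$, so the limits of $\mm_T(M)$ agree.
\end{remark}

\subsection{Localized Willmore inequality}

The next estimate bounds how much of the end can project onto a given part of a
hypersurface. We write $\kappa_+=\max\{\kappa,0\}$.

\begin{proposition}\label{pro:willmore}
Let $D\subset K\cap M^\circ$ be a compact domain with smooth boundary $S$, oriented
by the outer normal. For almost every $y\notin D$, let $\pi(y)\in S$ be the nearest
point of $D$. Then, for every bounded Borel function $\xi\ge0$ on $S$,
\[
\limsup_{T\to+\infty}\int_M\xi\circ\pi\ d\mm_T\ \le\
\int_S\xi\,\kappa_+^{n-1}\,d\sigma .
\]
\end{proposition}

\begin{proof}
Write $y=\Phi(t,x)$ with $x=\pi(y)$ and $0<t<\tau_+(x)$. Then $t\le\rho(y)+C$ for a
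constant $C$. Given $\delta>0$, Lemma~\ref{lem:riccati} and \eqref{eq:uniform} give
$r/\eta\le\delta+(1+\delta)\kappa_+(x)$ for $y$ outside a compact set. By
\eqref{eq:volume} and \eqref{eq:mass},
\[
\int_M\xi\circ\pi\ d\mm_T\le o(1)+\frac{T+C}T
\int_S\xi\,\big(\delta+(1+\delta)\kappa_+\big)^{n-1}d\sigma .
\]
Let $T\to+\infty$ and then $\delta\to0$.
\end{proof}

\section{Isoperimetric Inequality through a Neumann problem}\label{sec:iso}

Let $\Omega$ be as in Theorem~\ref{thm:main}, regarded as a neighborhood of $\pa M$.
In proving \eqref{eq:main} we may assume that $\Omega$ is connected: since $n\ge3$,
joining its components by thin tubes changes $|\Sigma|$ and $|\Omega|_f$ arbitrarily
little. We also take $K\supset\overline\Omega$.

Fix $0<a<b$ and $\beta\in(0,1)$, and let $W$ be given by Lemma~\ref{lem:escape}. For
small $\ep>0$, the set $U=\Omega\cap\{f>\ep\}$ is a connected smooth domain with
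boundary $\Sigma\sqcup\Gamma$, where $\Gamma=\Omega\cap\{f=\ep\}\subset W$. If
$\pa M=\emptyset$, then $U=\Omega$ and $\Gamma=\emptyset$. Consider the problem
\begin{equation}\label{eq:neumann}
\begin{cases}
\dive(f\na u)=n\lambda f&\text{in }U,\\
f\,\pa_{\nu_\Sigma}u=b/\beta&\text{on }\Sigma,\\
f\,\pa_Nu=\beta^2a&\text{on }\Gamma,
\end{cases}
\qquad\text{where}\qquad
n\lambda\,|U|_f=\frac b\beta\,|\Sigma|-\beta^2a\,|\Gamma| .
\end{equation}
Here $\nu_\Sigma$ points out of $U$ and $N$ points into $U$. The problem is
uniformly elliptic and the choice of $\lambda$ is its compatibility condition, so it
has a solution $u\in C^\infty(\overline U)$. Where $\na u\ne0$, set
\[
w=f|\na u|=|du|_{\tilde g},\qquad \nu=\frac{\na u}{|\na u|},\qquad
q=f\,\pa_\nu w=\widetilde\na^2u(f\nu,f\nu),
\]
where $\widetilde\na$ is the connection of $\tilde g$, and let $\kappa$ refer to the
level sets of $u$, with $\HH=\dive\nu$. As $f\na u=w\nu$, the equation becomes
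\begin{equation}\label{eq:split}
q/f^2+(n-1)\,w\kappa=n\lambda .
\end{equation}

\subsection{Contact points}

For $y\in M\setminus\overline\Omega$ let $d_y$ be the distance from $y$, and for
$s\in[a,b]$ let
\[
\psi_y(s)=\min_{\overline U}\,(u+s\,d_y).
\]
A point where this minimum is attained is a \emph{contact point for $(y,s)$}. Let
$Z$ be the closure of the set of all contact points, as $y$ and $s$ vary.

\begin{lemma}\label{lem:contact}
The set $Z$ is a compact subset of $U$, on which $w\ge a$ and $q\ge0$. Moreover
$\lambda\ge0$. If $x$ is a contact point for $(y,s)$, then
\begin{itemize}
\item[$(i)$] $w(x)=s$, and $x$ is a nearest point to $y$ in $\{u\le u(x)\}$;
\item[$(ii)$] as $t\to0$, uniformly for $s+\delta\in[a,b]$,
\[
\psi_y(s+\delta)\le\psi_y(s)+\delta\,d_y(x)-\delta t+\tfrac12q(x)\,t^2+o(t^2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma$ be a minimizing geodesic from $x$ to $y$. By the first variation of
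length and the minimality of $x$,
\begin{equation}\label{eq:first}
du(X)\ge s\,\tilde g(\dot\gamma(0),X)
\end{equation}
for every vector $X$ at $x$ if $x\in U$, and for every inward pointing one if
$x\in\pa U$. Let $X$ be a $\tilde g$-unit field near $\pa U$ that equals
$-f\nu_\Sigma$ on $\Sigma$ and $fN$ near $\Gamma$. Close to $\Sigma$ we have
$du(X)<-b$, which contradicts \eqref{eq:first}. Close to $\Gamma$ we have
$du(X)<\beta a$, which contradicts \eqref{eq:first} by Lemma~\ref{lem:escape}. These
neighborhoods do not depend on $(y,s)$, so $Z\subset U$.

Now \eqref{eq:first} gives $\widetilde\na u(x)=s\dot\gamma(0)$, that is, $w(x)=s$
and $\dot\gamma(0)=f\nu$. If $u(x')\le u(x)$, then $d_y(x')\ge d_y(x)$ by
minimality. This proves $(i)$. For small $t$ of either sign,
\[
u(\gamma(t))=u(x)+st+\tfrac12q(x)\,t^2+o(t^2),\qquad d_y(\gamma(t))\le d_y(x)-t .
\]
Using $\gamma(t)$ as a competitor for $\psi_y(s+\delta)$ gives $(ii)$. The case
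$\delta=0$ shows that $q(x)\ge0$, and the bounds on $w$ and $q$ pass to the closure
$Z$.

By $(i)$, the level set of $u$ through $x$ has no focal point along $\gamma$ before
$y$. Lemma~\ref{lem:riccati} then gives $1+\kappa(x)\ell(\gamma)\ge0$, and
\eqref{eq:split} yields $n\lambda\ge-(n-1)b/\ell(\gamma)$. Letting $y\to\infty$ and
using \eqref{eq:ell}, we obtain $\lambda\ge0$.
\end{proof}

Set $\xi=w^{n-2}q$ on $Z$ and $\xi=0$ elsewhere. For $c\in\R$ and
$y\in M\setminus\overline\Omega$ define
\[
F(c,y)=\max\big\{\xi(x):\ u(x)=c,\ x\text{ is a contact point for $(y,s)$ for some }
s\in[a,b]\big\},
\]
with $\max\emptyset=0$. Limits of contact points are contact points, and $\xi$ is
continuous and nonnegative on the compact set $Z$. Hence $F$ is bounded and upper
semicontinuous. It vanishes unless $c\in u(Z)$.

\begin{lemma}\label{lem:1d}
For every $y\in M\setminus\overline\Omega$ we have
$\displaystyle\int_\R F(c,y)\,dc\ge\frac{b^n-a^n}n$.
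\end{lemma}

\begin{proof}
For each $s\in[a,b]$ pick a contact point $x_s$ for $(y,s)$, and put
\[
p(s)=d_y(x_s),\qquad c(s)=u(x_s)=\psi_y(s)-s\,p(s).
\]
The function $\psi_y$ is a minimum of affine functions with bounded slopes. So it is
concave and Lipschitz, and $p(s)$ is a supergradient at $s$. Thus $p$ is
nonincreasing and $\psi_y'=p$ almost everywhere. The function $c$ is nondecreasing,
because $c(s_2)-c(s_1)\ge s_1(p(s_1)-p(s_2))$ by the minimality of $x_{s_1}$.

At almost every $s$ the function $p$ is differentiable, and then
\[
\psi_y(s+\delta)=\psi_y(s)+\delta\,p(s)+\tfrac12\delta^2p'(s)+o(\delta^2),
\qquad c'(s)=-s\,p'(s).
\]
Comparing with Lemma~\ref{lem:contact}$(ii)$ for $t=k\delta$, we find
$p'(s)\le-2k+q(x_s)k^2$ for all $k\in\R$. Hence $q(x_s)>0$ and
$-p'(s)\ge1/q(x_s)$. Since $w(x_s)=s$,
\[
F(c(s),y)\,c'(s)\ \ge\ s^{n-2}q(x_s)\cdot\frac s{q(x_s)}\ =\ s^{n-1}.
\]
A nondecreasing function satisfies $\int_{s_1}^{s_2}c'\,ds\le c(s_2)-c(s_1)$, so the
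image under $c$ of the measure $c'\,ds$ is at most the Lebesgue measure. Therefore
$\int_\R F(c,y)\,dc\ge\int_a^bs^{n-1}ds$.
\end{proof}

\subsection{Integration over the level sets}

It remains to average Lemma~\ref{lem:1d} in $y$.

\begin{proof}[Proof of inequality \eqref{eq:main}]
To close up the level sets, choose a smooth $v\ge u$ on $U$ that agrees with $u$
near $Z$ and tends to $+\infty$ at $\pa U$. By Sard's theorem, for almost every
$c\in u(Z)$ the set $D_c=\{v\le c\}\subset\{u\le c\}$ is a compact smooth domain.
Let $\pi_c$ be its nearest point projection. By Lemma~\ref{lem:contact}$(i)$ we have
$F(c,y)\le\xi(\pi_c(y))$ for almost every $y$. Proposition~\ref{pro:willmore} gives
\[
\limsup_{T\to+\infty}\int_MF(c,y)\,d\mm_T(y)\le
\int_{Z\cap\{u=c\}}\xi\,\kappa_+^{n-1}d\sigma .
\]
The integrals on the left are uniformly bounded for large $T$, and vanish for $c$
outside a bounded set. So we may integrate Lemma~\ref{lem:1d} against $\mm_T$,
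exchange the integrals, and apply Fatou's lemma in $c$. With \eqref{eq:mass} and the
coarea formula, this gives
\[
\Theta\,\frac{b^n-a^n}n
\le\int_\R\int_{Z\cap\{u=c\}}\xi\,\kappa_+^{n-1}d\sigma\,dc
=\int_Z\frac q{f^2}\,(w\kappa_+)^{n-1}f\,d\mu
\le\lambda^n\,|U|_f .
\]
In the last step we used $\lambda\ge0$ and, where $\kappa>0$, the
arithmetic-geometric mean inequality in \eqref{eq:split}. By the value of $\lambda$,
\[
\frac b\beta\,|\Sigma|-\beta^2a\,|\Gamma|=n\lambda|U|_f\ge
\big(n|U|_f\big)^{\frac{n-1}n}\big[\Theta\,(b^n-a^n)\big]^{\frac1n}.
\]
Letting $\ep\to0$ and then $\beta\to1$ proves \eqref{eq:ab}, which extends by
continuity to $0\le a\le b$.

The choice $a=b=1$ gives $|\Sigma|\ge|\pa M|$. Now take $a=|\pa M|^{1/(n-1)}$ and
any $b>|\Sigma|^{1/(n-1)}$. The left-hand side of \eqref{eq:ab} is at most the
positive number $b^n-a^n$, and so $b^n-a^n\ge n\,\Theta^{1/(n-1)}|\Omega|_f$. Letting
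$b$ decrease to $|\Sigma|^{1/(n-1)}$ yields \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:min}
The inequality $|\Sigma|\ge|\pa M|$ already follows from $\lambda\ge0$, whose proof
does not use the uniformity of the end.
\end{remark}

\section{The equality case}\label{sec:rigidity}

A bounded set of finite perimeter that contains a neighborhood of $\pa M$ is a
limit, in $L^1$ and in perimeter, of uniformly bounded smooth domains of the same
kind. This is the usual approximation by superlevel sets of mollifications, see
\cite[Theorem~13.8]{Mag12}. Thus \eqref{eq:main} holds for such sets, with
$|\Sigma|$ replaced by the perimeter $P$ in $M^\circ$.

\begin{proof}[Proof of the rigidity statement in Theorem~\ref{thm:main}]
Assume that $\Theta>0$ and that $\Omega$ gives equality. Put
$R=(|\Sigma|/\Theta)^{1/(n-1)}$. Subtracting this equality from \eqref{eq:main} for
another set $\Omega'$, we get
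\begin{equation}\label{eq:competitor}
\Big(\frac{P(\Omega')}{|\Sigma|}\Big)^{\frac n{n-1}}\ \ge\
1+\frac nR\,\frac{|\Omega'|_f-|\Omega|_f}{|\Sigma|}.
\end{equation}
The two sides agree at $\Omega'=\Omega$, hence so do their first variations. This
means that $\HH=(n-1)f/R$, that is, $\kappa\equiv1/R$ on $\Sigma$.

\smallskip
\emph{Parallel sets.} We use the notation of Section~\ref{sec:riccati} with
$S=\Sigma$, and we set $r(t,x)=0$ for $t\notin(\tau_-(x),\tau_+(x))$. Let $\varrho$
be the signed distance from $\Sigma$, negative in $\Omega$, and let
$\Omega_t=\pa M\cup\{\varrho<t\}$. By \eqref{eq:volume} and the coarea formula, for
almost every $t\in\R$,
\[
P(\Omega_t)=\int_\Sigma r^{n-1}d\sigma,\qquad
|\Omega_t|_f-|\Omega|_f=\int_\Sigma\int_0^tf^2r^{n-1}\,dt'\,d\sigma .
\]
Consider the function
\[
G(t,x)=1+\frac nR\int_0^tf^2r^{n-1}\,dt'-r^n .
\]
It vanishes at $t=0$. Between the cut times, $\pa_tG=nf^2r^{n-1}(1/R-r')$ is
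nonnegative for $t>0$ and nonpositive for $t<0$, by Lemma~\ref{lem:riccati}. From a
finite cut time onwards, $G$ equals the limit of $G+r^n$ at that time. Hence $G\ge0$
everywhere. Applying \eqref{eq:competitor} to $\Omega_t$, and then Jensen's
inequality, we obtain
\begin{equation}\label{eq:jensen}
\fint_\Sigma(r^n+G)\,d\sigma\ \le\
\Big(\fint_\Sigma r^{n-1}d\sigma\Big)^{\frac n{n-1}}\ \le\ \fint_\Sigma r^n\,d\sigma .
\end{equation}
So, for almost every $t$, almost everywhere on $\Sigma$ the function $G(t,\cdot)$
vanishes and $r(t,\cdot)$ is constant.

\smallskip
\emph{The warped product.} The cut times are continuous, and $r$ is positive exactly
between them. Therefore $\tau_-$ and $\tau_+$ are constant, and $\tau_+=+\infty$
because $M$ is not compact. By continuity, $G\equiv0$ and $r=r(t)$ on
$(\tau_-,+\infty)\times\Sigma$. Thus $r'\equiv1/R$, and Lemma~\ref{lem:riccati} gives
$\mathring\hh\equiv0$. The metrics $g_t$ induced on the parallel hypersurfaces then
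satisfy $\pa_tg_t=2f\hh=2(\pa_t\log r)\,g_t$, so that $g_t=r^2g_\Sigma$. The function
$s=Rr=R+\ell$ depends only on $t$, and hence so does $f^2=ds/dt$. With
$g_0=g_\Sigma/R^2$, we have found
\begin{equation}\label{eq:warped}
\Phi^*g=f^2dt\otimes dt+r^2g_\Sigma=\frac{ds\otimes ds}{f(s)^2}+s^2g_0,
\qquad\Sigma=\{s=R\}.
\end{equation}
By \eqref{eq:ell}, $s$ ranges over an interval $(\bar s,+\infty)$ with $\bar s\ge0$.
Since $M$ has one end, $\Sigma$ is connected.

\smallskip
\emph{The inner extremity.} Let $B$ be the complement of
$\Phi((\tau_-,+\infty)\times\Sigma)$ in $M$. If $\pa M\ne\emptyset$, then $\varrho$
is unbounded below, so $\tau_-=-\infty$ and $B=\pa M$. If $\pa M=\emptyset$, then
$\tau_-$ is finite, and the vanishing of $G$ beyond $\tau_-$ gives $\bar s=0$. In
this case $\Phi(\tau_-,\cdot)$ has zero differential, and its image $B$ is a single
point $x\in\Omega$.

In both cases write \eqref{eq:warped} as $dz\otimes dz+s^2g_0$, where $dz=ds/f$. As
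$|\na z|=1$ and $\Omega$ is bounded, we can normalize $\inf z=0$. Then $z\to0$
exactly when the point approaches $B$. Hence $z$ is the $g$-distance from $B$, and
the $z$-lines are the $g$-geodesics issuing normally from $B$. If $B=\pa M$, they
identify $\Sigma$ with $\pa M$, and $g_{\pa M}=\bar s^2g_0$. So $\bar s>0$ and we
have \eqref{eq:model1}. If $B=\{x\}$, they identify $\Sigma$ with the unit sphere of
$T_xM$, and $g_{\Sph^{n-1}}=\lim_{z\to0}(s/z)^2g_0=f(x)^2g_0$. This is
\eqref{eq:model2}.

\smallskip
\emph{The converse.} Both \eqref{eq:model1} and \eqref{eq:model2} have the form
\eqref{eq:warped}, with $\bar s=0$ in the second case. Let $A$ be the volume of
$g_0$. The hypersurface $\Sigma=\{s=R\}$ has $\kappa=1/R$. Taking it as the reference
in \eqref{eq:AVR}, we find $\eta=s$ and $\Theta=A$. Moreover
\[
|\Sigma|=AR^{n-1},\qquad|\pa M|=A\bar s^{\,n-1},\qquad
|\Omega|_f=\frac An\,(R^n-\bar s^{\,n}),
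\]
so both sides of \eqref{eq:main} equal $A^{n/(n-1)}(R^n-\bar s^{\,n})$.
\end{proof}

\end{document}
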